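\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}{Remark}
\newtheorem*{theorem}{Theorem}
\newtheorem*{conjecture}{Support Conjecture}
\newtheorem*{Notation}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\yy}{\mathsf{y}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
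\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Sub}{Sub}

\title{Supports of semicanonical functions and positroid varieties.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A conjecture attributed to Lusztig predicts that the semicanonical function $f_Z$ is supported on the component $Z$ of the nilpotent variety which labels it. We show that this is false for every wild quiver without multiple edges. In Dynkin type we prove a weaker support theorem, expressed by dimensions of homomorphism spaces. It implies that the algebras which Riordan attaches to positroid varieties have dual semicanonical bases, a statement previously conditional on the conjecture.
\end{abstract}

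\tableofcontents

\section{Introduction}
The semicanonical basis was introduced by Lusztig in 2000 \cite{Lus00}. Let $Q$ be a quiver without loops, $\Pi$ its preprojective algebra, and $\Lambda_\bd$ the variety of nilpotent $\Pi$-modules of dimension vector $\bd$. Lusztig realised the enveloping algebra $U(\mathfrak n)$ of the associated positive Kac--Moody algebra by constructible functions on the varieties $\Lambda_\bd$. For each irreducible component $Z$ of $\Lambda_\bd$ this algebra contains a unique function $f_Z$ which is generically $1$ on $Z$ and generically $0$ on the other components. Geiss, Leclerc, and Schr\"oer \cite{GLS05,GLS06,GLS11} made the dual basis $\{\rho_Z\}$ central to the categorification of cluster algebras. The character of a module $M$ expands as
\[\varphi_M=\sum_Z f_Z(M)\,\rho_Z,\]
so the support of $f_Z$ governs which basis elements occur in which characters.

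In \cite{Rio}, Riordan lifted Leclerc's categories $\cC_{v,w}$ \cite{Lec} for open positroid varieties to subcategories $\mathrm R(v,w)$ of the category $\CM(C)$ of Jensen, King, and Su \cite{JKS}. The characters of $\mathrm R(v,w)$ generate a graded algebra $\cA(v,w)$. Riordan's description of a basis of $\cA(v,w)$ depends on the following statement in type $A$.

\begin{conjecture}
The function $f_Z$ vanishes outside $Z$.
\end{conjecture}

The statement makes sense for any $Q$. It is recorded in \cite[Section 11]{Rio} with a tentative attribution to Lusztig, who made an analogous conjecture for Steinberg varieties \cite[Conjecture 4.18]{Lus97}. Related work compares the semicanonical basis with the canonical basis and its singular supports \cite{GLS05,DX,FLX}. Our main result is that the conjecture fails in almost all types. A quiver is \textit{wild} if one of its connected components is neither Dynkin nor affine.

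\begin{theorem}[Theorem \ref{wild}]
Let $Q$ be a wild quiver without loops or multiple edges. There are a dimension vector $\bd$, a component $Z\subseteq\Lambda_\bd$ and a module $M\in\Lambda_\bd\setminus Z$ such that $f_Z(M)\neq 0$.
\end{theorem}

The smallest example we construct is for a triangle with one pendant vertex, in dimension vector $(4,6,4,2)$. We exhibit an explicit element of Lusztig's algebra whose support, near an explicit module, is a non-empty hypersurface in one component. This uses only linear algebra. The general case follows by passing to the Ext-quiver of four stable modules.

In Dynkin type we prove a numerical consequence of the conjecture. A module is \textit{reachable} if it lies in $\add T$ for a cluster-tilting module $T$ obtained from a standard one by mutations.

\begin{theorem}[Theorem \ref{hom thm}]
Let $Q$ be Dynkin and suppose $f_Z(M)\neq 0$. For every reachable module $R$,
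\[\hom(R,Z)\leq \hom(R,M)\quad\text{and}\quad \hom(Z,R)\leq \hom(M,R).\]
\end{theorem}

This follows from the formula for characters in \cite{GLS12} by a leading term argument of the kind used by Plamondon \cite{Pla} and Qin \cite{Qin}. It implies the Support Conjecture in types $A_1,\dots,A_4$. We do not decide the conjecture for the other Dynkin types or for affine types, and in particular we leave it open in type $A_n$ for $n\geq 5$. However, we show that the rank of a minimal lift to $\CM(C)$ is the dimension of a space of homomorphisms to a reachable module. This removes the conjecture from Riordan's result.

\begin{theorem}[Theorem \ref{basis}]
For every open positroid variety, the characters of the modules in $\mathrm R(v,w)$ with generic image in $\cC_{v,w}$ form a basis of $\cA(v,w)$.
\end{theorem}

\begin{Notation}~
\begin{itemize}
\item We write $\hom$ and $\ext^1$ for the dimensions of $\Hom$ and $\Ext^1$. When an argument is a component $Z$, we mean the generic value on $Z$.
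\item We write $S_i$ for the simple module at vertex $i$, $\alpha_i$ for its dimension vector, and $(-,-)$ for the symmetric form with $(\alpha_i,\alpha_i)=2$.
\item We write $\C[y]_{\leq d}$ for the polynomials of degree at most $d$, and $\langle\ \rangle$ for linear span.
\end{itemize}
\end{Notation}

\section{Nilpotent varieties and semicanonical bases}
We recall the constructions used in the paper. The algebra $\Pi$ is the path algebra of the double of $Q$ modulo the relations
\[\sum_{h\text{ starts at }i}h^*h=\sum_{h\text{ ends at }i}hh^*\qquad(i\in Q_0).\]
The variety $\Lambda_\bd$ carries an action of the connected group $G_\bd=\prod_i\mathrm{GL}_{d_i}(\C)$, whose orbits are the isomorphism classes. Invariant constructible functions multiply by
\[(fg)(M)=\int_{U\subseteq M}f(M/U)\,g(U)\,d\chi .\]
Let $\one_i$ be the characteristic function of $S_i$, and let $\cM=\bigoplus_\bd\cM_\bd$ be the algebra which the $\one_i$ generate. The divided power $\one_i^{(n)}=\one_i^n/n!$ is the characteristic function of $S_i^n$. Thus $\one_{i_1}^{(n_1)}\cdots\one_{i_p}^{(n_p)}(M)$ is the Euler characteristic of the variety of flags of submodules of $M$ with layers $S_{i_1}^{n_1},\dots,S_{i_p}^{n_p}$, read from the top of $M$ downwards. For a component $Z$ of $\Lambda_\bd$, let $\rho_Z(f)$ be the generic value of $f$ on $Z$.

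\begin{Theorem}[\cite{Lus00}]
The space $\cM_\bd$ has a unique basis $\{f_Z\}$, indexed by the components of $\Lambda_\bd$, such that $\rho_{Z'}(f_Z)=\delta_{Z,Z'}$.
\end{Theorem}

\begin{Lemma}[Lemma 1, \cite{CB}]\label{CB}
For finite dimensional $\Pi$-modules $X$ and $Y$,
\[\ext^1(X,Y)=\hom(X,Y)+\hom(Y,X)-(\underline{\dim}\,X,\underline{\dim}\,Y).\]
\end{Lemma}

A module $X$ is \textit{rigid} if $\Ext^1(X,X)=0$. By Voigt's lemma the orbit of a rigid module is open. If $X$ is rigid and nilpotent, the closure of its orbit is therefore a component. We write $f_X$ for the corresponding basis element, so that $f_X(X)=1$.

\begin{Definition}
An \textit{obstruction} for $Q$ is a pair $(f,M)$ with $f\in\cM_\bd$ and $M\in\Lambda_\bd$, such that $f(M)\neq0$ and $\rho_Z(f)=0$ for every component $Z$ containing $M$.
\end{Definition}

\begin{Lemma}\label{obstruction}
If a full subquiver of $Q$ has an obstruction, then the Support Conjecture fails for $Q$.
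\end{Lemma}

\begin{proof}
For $\bd$ supported on a full subquiver, $\Lambda_\bd$ and $\cM_\bd$ are the same for the two quivers. If $(f,M)$ is an obstruction then
\[0\neq f(M)=\sum_{Z\not\ni M}\rho_Z(f)\,f_Z(M),\]
so $f_Z(M)\neq 0$ for some $Z$ not containing $M$.
\end{proof}

\section{Constructing obstructions: the triangle case}
Fix $m\geq0$ and $\nu(1),\dots,\nu(m)\in\{0,2\}$. Let $\Gamma$ be the graph consisting of a triangle on the vertices $0,1,2$, a further vertex $\infty$ joined to $1$ by one edge, and one more edge from $\infty$ to $\nu(l)$ for each $l$. The case $m=0$ contains the whole idea. The extra edges are needed in the next section.

A module over the preprojective algebra of $\Gamma$ consists of spaces $V_0,V_1,V_2$ and $W=V_\infty$, with maps
\[V_0\xrightarrow{\ a\ }V_1\xrightarrow{\ \xi\ }V_2\xrightarrow{\ \zeta\ }V_0,\qquad V_0\xrightarrow{\ \iota\ }V_2\xrightarrow{\ b\ }V_1\xrightarrow{\ \eta\ }V_0,\]
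\[i\colon W\to V_1,\qquad j\colon V_1\to W,\qquad i_l\colon W\to V_{\nu(l)},\qquad j_l\colon V_{\nu(l)}\to W.\]
The relations at $0$ and $2$ are $\eta a-\zeta\iota=\sum_{\nu(l)=0}i_lj_l$ and $\iota\zeta-\xi b=\sum_{\nu(l)=2}i_lj_l$. Whenever $\iota$ is invertible we use it to identify $V_2$ with $V_0$. The sum of these two relations, the relation at $1$, and the relation at $\infty$ then read
\begin{equation}\label{relations}
\eta a-\xi b=\sum_l i_lj_l,\qquad b\xi-a\eta=ij,\qquad ji+\sum_l j_li_l=0 .
\end{equation}
We write $\mathbf i=(i,i_1,\dots,i_m)$ and $\mathbf j=(j,j_1,\dots,j_m)$.

\begin{Definition}
Define the following elements of $\cM$:
\[g_1=(\one_0\one_1\one_2)^2,\qquad g_2=\one_0^{(2)}\one_1^{(2)}\one_2^{(2)},\qquad h=\one_\infty\one_1\one_0^{(2)}\one_2^{(2)}\one_1^{(3)},\]
\[F=\one_\infty^{(2m+1)}\,(g_1-2g_2)\,h .\]
The function $F$ lies in $\cM_\bd$ for $\bd=(4,6,4,2m+2)$.
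\end{Definition}

We first evaluate $g_1-2g_2$. Let $N$ be a module of dimension vector $(2,2,2,0)$ in which $a$ and $\iota$ are invertible, and use them to identify its three spaces. Then $\uu=\xi$ and $\yy=b$ are commuting endomorphisms of a plane, and $\eta=\zeta=\uu\yy$.

\begin{Lemma}\label{two points}
Suppose $\uu$ is not a scalar. If $\uu$ has distinct eigenvalues then $(g_1-2g_2)(N)=0$. If $\uu$ has a repeated eigenvalue and $\yy$ is nilpotent, then $(g_1-2g_2)(N)$ is $1$ when $\yy\neq0$ and is $-1$ when $\yy=0$.
\end{Lemma}

\begin{proof}
A submodule of dimension vector $(1,1,1,0)$ is a line stable under $\uu$ and $\yy$. Such a submodule, or its quotient, has a flag with layers $S_0,S_1,S_2$ exactly when $\yy$ acts on it by zero. Hence $g_1(N)$ counts the $\uu$-stable lines which contain the image of $\yy$ and lie in its kernel. Similarly $g_2(N)$ is $1$ if $\yy=0$ and is $0$ otherwise.

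If $\uu$ has distinct eigenvalues then $\yy$ is diagonalisable, so $g_1(N)=2g_2(N)$. If $\uu$ is a Jordan block and $\yy$ is nilpotent, then $g_1(N)=1$.
\end{proof}

We now construct the module. Inside the ring $\C[u,y]/(u^2)$ put
\[E_0=E_2=\C\oplus u\,\C[y]_{\leq2},\qquad E_1=\C[y]_{\leq1}\oplus u\,\C[y]_{\leq3}.\]
Let $\iota$ be the identity and $a$ the inclusion, and let $b,\xi,\eta,\zeta$ be multiplication by $y,u,uy,uy$ respectively. This defines a module $E$ of dimension vector $(4,6,4,0)$. It is nilpotent, because every sufficiently long path uses two of the maps $\xi,\eta,\zeta$.

\begin{Lemma}\label{E rigid}
The module $E$ is rigid.
\end{Lemma}

\begin{proof}
An endomorphism of $E$ is in particular an endomorphism of the Kronecker module $a,b\colon E_0\to E_1$. This Kronecker module is the sum of the indecomposable preprojectives of dimension vectors $(1,2)$ and $(3,4)$. Its endomorphisms are the maps
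\[p+up'\longmapsto c\,p+u(qp+c'p'),\qquad c,c'\in\C,\quad q\in\C[y]_{\leq2}.\]
Such a map is an endomorphism of $E$ exactly when $c=c'$. So $\hom(E,E)=4$. Since $(\underline{\dim}\,E,\underline{\dim}\,E)=8$, the claim follows from Lemma \ref{CB}.
\end{proof}

Let $W$ have basis $w',w'',e_1,e_1',\dots,e_m,e_m'$. Any choice of maps $\mathbf i$ from $W$ to $E$, together with $\mathbf j=0$, defines a point $(E,\mathbf i)$ of $\Lambda_\bd$.

\begin{Definition}
Let $M_0=(E,\mathbf i^0)$, where $\mathbf i^0$ is given by
\[i(w')=y,\qquad i(w'')=1,\qquad i_l(e_l)=1,\qquad i_l(e_l')=u,\]
and all other values on basis vectors are zero.
\end{Definition}

To evaluate $F$ we describe the flags which it counts. Let $M=(V,W)\in\Lambda_\bd$. Call a submodule $M'=(K,W')$ of dimension vector $(2,4,2,1)$ \textit{admissible} if the following hold:
\begin{itemize}
\item $M^+=(V,W')$ is a submodule of $M$,
\item $M'$ has a flag of the type counted by $h$,
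\item $N=M^+/M'$ has a flag of the type counted by $g_1$ or by $g_2$.
\end{itemize}
Then
\begin{equation}\label{F integral}
F(M)=\int_{M'\text{ admissible}}(g_1-2g_2)(N)\;h(M')\,d\chi .
\end{equation}
An admissible submodule has three properties.
\begin{itemize}
\item[(A1)] The maps $j$ and $j_l$ take values in $W'$ and vanish on $K$.
\item[(A2)] There is a $3$-dimensional $L\subset K_1$ with $aK_0+bK_2\subseteq L$ and $\xi L=\eta L=0$.
\item[(A3)] The composite $\eta b$ vanishes on $N$.
\end{itemize}
The first two are read off from the definition of $h$ and the fact that $M^+$ is a submodule. For (A3), note that $b$ and $\eta$ vanish on any module having a flag with layers $S_0^n,S_1^n,S_2^n$, and $N$ is an extension of at most two such modules.

Consider the following subspaces of $E_0$ and $E_1$:
\[K^\circ=\langle uy,uy^2\rangle,\qquad L^\circ=\langle uy,uy^2,uy^3\rangle,\qquad L^+=L^\circ\oplus\langle y,u\rangle .\]
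Each $\mathbf i$ induces a map
\[\pi_{\mathbf i}\colon W\longrightarrow E_1/L^+\oplus(E_0/K^\circ)^m\]
to a space of dimension $2m+1$. Let $\mathcal O$ be the open set of those $\mathbf i$ for which $\pi_{\mathbf i}$ is surjective and $i(\ker\pi_{\mathbf i})\not\subseteq L^\circ\oplus\langle u\rangle$. For $\mathbf i\in\mathcal O$, the line $i(\ker\pi_{\mathbf i})$ is spanned modulo $L^\circ$ by $y+\tau u$ for a unique scalar $\tau=\tau(\mathbf i)$. We have $\mathbf i^0\in\mathcal O$ and $\tau(\mathbf i^0)=0$. Changing $i(w')$ to $y+\tau u$ shows that the regular function $\tau$ is not constant.

\begin{Lemma}\label{on H}
For $\mathbf i\in\mathcal O$ the module $(E,\mathbf i)$ has exactly one admissible submodule. It is given by
\[W'=\ker\pi_{\mathbf i},\qquad K_0=K_2=K^\circ,\qquad K_1=L^\circ\oplus i(W'),\]
and the subspace in (A2) is $L^\circ$. Furthermore,
\[F(E,\mathbf i)=\begin{cases}1&\text{if }\tau(\mathbf i)\neq0,\\-1&\text{if }\tau(\mathbf i)=0.\end{cases}\]
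\end{Lemma}

\begin{proof}
Let $(K,W')$ be admissible. Since $\iota$ is the identity, $K_0=K_2$. By (A2) we have $L\subseteq\ker\xi=u\,\C[y]_{\leq3}$. Hence $K_0=uP$ for a plane $P\subset\C[y]_{\leq2}$ with $\dim(P+yP)\leq3$. This forces $P\cap yP\neq0$, so $P=\langle q,yq\rangle$ for some $q$ of degree at most $1$.

By (A3), $\eta b(1)=uy^2$ lies in $K_0$. Thus $y^2$ is the product of $q$ and a polynomial of degree at most $1$, and so $q$ is a multiple of $y$. This gives $K_0=K^\circ$ and $L=L^\circ$.

The condition $\xi K_1\subseteq K_2$ now gives $K_1\subseteq L^+$. Therefore $W'=\ker\pi_{\mathbf i}$, and $K_1=L^\circ\oplus i(W')$ by dimensions.

Conversely these spaces form a submodule $M'$. It has exactly one flag of the type counted by $h$, so $h(M')=1$. Each space of $N$ has basis $1,u$. The operator $\uu$ is multiplication by $u$, and $\yy=-\tau\uu$. The result follows from Lemma \ref{two points} and \eqref{F integral}.
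\end{proof}

The next proposition is the key step. It says that near $M_0$ the function $F$ only sees modules of the kind just considered.

\begin{Proposition}\label{off H}
There is a neighbourhood of $M_0$ in $\Lambda_\bd$, for the classical topology, in which $F(M)\neq0$ implies $\mathbf j=0$.
\end{Proposition}

\begin{proof}
Suppose not. Then there is a sequence of modules $M$ tending to $M_0$, all with $F(M)\neq0$ and $\mathbf j\neq0$. We suppress the index of the sequence, and all limits are taken along it. By \eqref{F integral} each $M$ has an admissible submodule with $(g_1-2g_2)(N)\neq0$.

\medskip
\textit{Normalisation.} Flag varieties are compact, and being a flag of submodules is a closed condition. After passing to a subsequence, the spaces $W',K_0,K_1,K_2,L$ therefore converge to those of an admissible submodule of $M_0$. By Lemma \ref{on H} the limits are $\langle w'\rangle$, $K^\circ$, $L^\circ\oplus\langle y\rangle$, $K^\circ$ and $L^\circ$. We apply changes of basis tending to the identity to make these five spaces constant.

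Identify $K^\circ$ with $\C[y]_{\leq1}$ and $L^\circ$ with $\C[y]_{\leq2}$ by dividing by $uy$. Write $s$ for the vector $y\in E_1$, and write $N$ also for the complement $\langle1,u\rangle$. Thus
\[V_0=K_0\oplus N,\qquad V_1=L\oplus\langle s\rangle\oplus N .\]
Further changes of basis tending to the identity achieve the following:
\begin{itemize}
\item $\iota$ is the identity,
\item $a,b\colon K_0\to L$ are the inclusion and multiplication by $y$,
\item $i(w')=s$, and $a$ is the identity from $N\subset V_0$ to $N\subset V_1$.
\end{itemize}
The second condition can be arranged because this Kronecker module has an open orbit. The other two amount to choosing bases of $V_2$ and of $V_1/L$.

For $n\in N$ write
\[b(n)=\beta(n)+\ell(n)s+\yy n,\qquad \xi(n)=\xi'(n)+\uu n,\qquad \eta(n)=\eta'(n)+\uu\yy n,\]
where $\beta$ takes values in $L$, the maps $\xi',\eta'$ take values in $K_0$, and $\ell\in N^*$. By (A1) we may regard $j$ and the $j_l$ as elements of $N^*$. For $M_0$ we have $\ell(1)=1$, and $\uu$ is nilpotent and non-zero. So eventually $\uu$ is not a scalar. By Lemma \ref{two points} it has a repeated eigenvalue $c$, and $c\to0$. In particular
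\begin{equation}\label{CH}
\uu^2=c\,(2\uu-c).
\end{equation}

\medskip
\textit{The relations on the triangle.} Apply the first two relations in \eqref{relations} to $N$. Take the $K_0$-component of the first, using $\xi L=0$, and the $L$- and $s$-components of the second. This gives
\[\eta'=\xi'\yy+\xi(s)\,\ell+\sum_l i_l(w')\,j_l,\qquad \beta\uu+b\xi'=a\eta',\qquad j=\ell\uu .\]
Eliminating $\eta'$, we obtain the following identity in $\Hom(N,L)$:
\begin{equation}\label{in L}
\beta\uu+b\xi'-a\xi'\yy=a\xi(s)\,\ell+\sum_l a\,i_l(w')\,j_l .
\end{equation}
Define $\ev\colon\Hom(N,L)\to N^*$ by $\ev(\sum_k y^k\phi_k)=\sum_k\phi_k\yy^k$, where $\phi_k\in N^*$. This map kills $b\xi'-a\xi'\yy$. It commutes with right multiplication by $\uu$, since $\uu$ and $\yy$ commute. Put $\lambda=\ev(\beta)$, which is bounded. Applying $\ev$ to \eqref{in L} gives
\begin{equation}\label{lambda}
\lambda\uu=\ell\gamma+\sum_l j_l\gamma_l ,
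\end{equation}
where $\gamma$ and $\gamma_l$ are the polynomials $\xi(s)$ and $i_l(w')$ evaluated at $\yy$. Comparing with $M_0$ shows that $\gamma\to1$ and $\gamma_l\to0$. Consequently $\lambda\uu(1)\to1$.

Put $J=\|j\|+\sum_l\|j_l\|$, which is non-zero by assumption. Multiply \eqref{lambda} on the right by $\uu$, and use $j=\ell\uu$ and \eqref{CH}. We get
\begin{equation}\label{j formula}
j=c\,(2\lambda\uu-c\lambda)+o(J).
\end{equation}

\medskip
\textit{The relation at $\infty$.} Evaluate the third relation in \eqref{relations} on $e_l$, $e_l'$ and $w''$. Since $\mathbf i\to\mathbf i^0$, this gives
\[\|j_l\|=o(J)\quad\text{for all }l,\qquad j(1)=o(J).\]
The first estimate and \eqref{j formula} show that $J=O(|c|)$. The second estimate and \eqref{j formula} then show that
\[c\,(2+o(1))=o(|c|).\]
Hence eventually $c=0$, and so $J=0$. This is a contradiction.
\end{proof}

\begin{Theorem}\label{triangle}
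Let $f=F-\one_\infty^{(2m+2)}f_E$. Then $f(M_0)=-2$, and $(f,M_0)$ is an obstruction for $\Gamma$.
\end{Theorem}

\begin{proof}
Let $H$ be the set of points of $\Lambda_\bd$ isomorphic to $(E,\mathbf i)$ for some $\mathbf i\in\mathcal O$. It is irreducible, and by Lemma \ref{E rigid} it is open in the locus $\{\mathbf j=0\}$. The function $\one_\infty^{(2m+2)}f_E$ vanishes when $\mathbf j\neq0$ and equals $1$ on $H$. By Lemma \ref{on H}, $f(M_0)=-2$ and $f$ vanishes on a dense subset of $H$. By Proposition \ref{off H}, there is a classical neighbourhood $\mathcal U$ of $M_0$ such that $f$ vanishes on $\mathcal U\setminus H$.

Suppose a component $Z$ contains $M_0$ and has $\rho_Z(f)\neq0$. Then the points of $Z\cap\mathcal U$ at which $f\neq0$ are Zariski dense in $Z$, and they lie in $H$. Hence $Z=\overline H$. But $f$ vanishes generically on $H$, which is a contradiction.
\end{proof}

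\begin{Remark}
The example comes from the McKay correspondence. The pair $(u,y)$ gives coordinates on the resolution of the $A_2$ singularity near the point where the two exceptional curves meet. The module $E$ corresponds to the doubled curve $u^2=0$. The function $g_1-2g_2$ detects subschemes of length two concentrated at a point of the other curve $y=0$, and it changes sign when the subscheme is tangent to that curve. The vertex $\infty$ makes the tangent direction $\tau$ a parameter of the generic module.
\end{Remark}

\section{Constructing obstructions: the wild case}
In this section we move the obstruction of Theorem \ref{triangle} to other quivers. Let $Q$ be connected and not Dynkin, so that $\Pi$ is $2$-Calabi--Yau. We use the following description of subcategories by local quivers. It combines the formality of Ext-algebras in $2$-Calabi--Yau categories \cite[Section 4]{Dav} (see also \cite{VdB}) with the reconstruction of an extension closure from its Ext-algebra \cite[Section 7]{Kel}.

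\begin{Theorem}[\cite{Dav,Kel}]\label{local quiver}
Let $B_1,\dots,B_r$ be rigid nilpotent $\Pi$-modules with $\hom(B_k,B_l)=\delta_{kl}$. Let $\Gamma$ be the graph with $\ext^1(B_k,B_l)$ edges between $k$ and $l$, and let $\Pi_\Gamma$ be its preprojective algebra. Let $\cW$ be the full subcategory of $\Pi$-modules which have a filtration with layers among the $B_k$. There is an exact $\C$-linear equivalence $\Phi$ from nilpotent $\Pi_\Gamma$-modules to $\cW$, with $\Phi(S_k)=B_k$.
\end{Theorem}

Let $\theta$ be an integral linear form on dimension vectors. Following King \cite{King}, a module $X$ with $\theta(X)=0$ is \textit{semistable} if $\theta(X')\leq0$ for all submodules $X'$. Semistability is an open condition. The semistable modules form an abelian subcategory closed under extensions, and its simple objects are the \textit{stable} modules. If $X$ is semistable and $X'\subseteq X$ has $\theta(X')=0$, then $X'$ and $X/X'$ are semistable.

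\begin{Proposition}\label{transfer}
Let $B_1,\dots,B_r$ be rigid, nilpotent and $\theta$-stable, with linearly independent dimension vectors $\beta_k$. Suppose $B_k$ is the only semistable module of dimension vector $\beta_k$, up to isomorphism. If the graph $\Gamma$ of Theorem \ref{local quiver} has an obstruction, then so does $Q$.
\end{Proposition}

\begin{proof}
Let $(f,M)$ be an obstruction for $\Gamma$ of dimension vector $\be$, and put $\bd=\sum_k e_k\beta_k$. Denote the nilpotent variety of $\Gamma$ by $\Lambda^\Gamma_\be$. Let $\Lambda^{ss}_\bd\subseteq\Lambda_\bd$ be the semistable locus, and let $\cW_\bd\subseteq\Lambda_\bd^{ss}$ be the set of modules in $\cW$. A semistable module lies in $\cW$ exactly when it has a filtration whose layers have dimension vectors among the $\beta_k$. Since flag varieties are projective, $\cW_\bd$ is closed in $\Lambda^{ss}_\bd$.

We first check that $\Phi$ and a quasi-inverse $\Psi$ are algebraic in families. Let $A$ be the quotient of $\Pi_\Gamma$ by the paths of length at least $\sum_k e_k$. Then $P=\Phi(A)$ is a finite dimensional bimodule. For $X\in\Lambda^\Gamma_\be$ and $Y\in\cW_\bd$ we have
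\[\Phi(X)=P\otimes_A X,\qquad \Psi(Y)=\Hom_\Pi(P,Y).\]
At each vertex these are the cokernel and kernel of linear maps which depend algebraically on $X$ and $Y$ and have constant rank. So Zariski locally, $\Phi$ and $\Psi$ are induced by morphisms between $\Lambda^\Gamma_\be$ and $\cW_\bd$. For the same reason $\Phi$ induces a bijective morphism from each variety of composition series of $X$ to the corresponding variety of filtrations of $\Phi(X)$ by the $B_k$.

Write $f$ as a linear combination of monomials in the $\one_k$. Replace each $\one_k$ by $f_{B_k}$ to obtain an element $\hat f\in\cM_\bd$. On a semistable module, the filtrations involved in $\hat f$ have semistable layers, so their layers are among the $B_k$. Hence $\hat f$ vanishes on $\Lambda_\bd^{ss}\setminus\cW_\bd$, and
\[\hat f(\Phi X)=f(X)\qquad\text{for all }X\in\Lambda^\Gamma_\be .\]
In particular $\hat f(\Phi M)\neq0$.

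Suppose a component $Z$ of $\Lambda_\bd$ contains $\Phi M$ and has $\rho_Z(\hat f)\neq0$. The set $Z\cap\Lambda^{ss}_\bd$ is non-empty and open in $Z$, and its general point lies in $\cW_\bd$. So it is contained in $\cW_\bd$. A morphism inducing $\Psi$ sends an open neighbourhood of $\Phi M$ in $Z$ into some component $Z'$ of $\Lambda_\be^\Gamma$, and $Z'$ contains $M$. Hence $\rho_{Z'}(f)=0$.

Choose a dense open set $O\subseteq Z'$ on which $f$ vanishes and $\Phi$ is induced by a morphism $\phi$. The closure of $G_\bd\cdot\phi(O)$ is irreducible. It contains $\Phi(X)$ for every $X\in Z'$, because $\Phi$ is also induced by a morphism near $X$. It therefore contains $Z$, and so equals $Z$. Since $\hat f$ vanishes on $G_\bd\cdot\phi(O)$, we get $\rho_Z(\hat f)=0$. This contradiction shows that $(\hat f,\Phi M)$ is an obstruction.
\end{proof}

It remains to find the stable modules. Let $Q'$ be an affine quiver with at least three vertices, and let $\delta$ be its minimal positive imaginary root. Let $p$ and $q$ be adjacent vertices. Then $\beta=\delta-\alpha_p-\alpha_q$ is a positive real root, and the roots $\alpha_p,\alpha_q,\beta$ have pairwise products $-1$. There are finitely many roots modulo $\delta$. So we may choose $\theta$ such that the roots it kills are exactly those in the span of $\alpha_p,\alpha_q,\delta$.

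\begin{Lemma}\label{brick}
Up to isomorphism there is exactly one $\theta$-semistable module $B$ of dimension vector $\beta$ over the preprojective algebra of $Q'$. It is stable, rigid and nilpotent.
\end{Lemma}

\begin{proof}
A semistable module exists whenever the dimension vector is a positive root killed by $\theta$, by the criterion for a quiver variety to be non-empty \cite[Section 1]{BS}. Let $B$ be one of dimension vector $\beta$.

A stable module has only scalar endomorphisms, so by Lemma \ref{CB} its dimension vector $\bd$ satisfies $(\bd,\bd)\leq2$. As $Q'$ is affine, $\bd$ is a root. The positive roots killed by $\theta$ form a system of type $\tilde A_2$ with simple roots $\alpha_p,\alpha_q,\beta$. So $\beta$ is not a sum of two or more of them, and $B$ is stable.

Lemma \ref{CB} now gives $\ext^1(B,B)=0$. It would also give $\ext^1(B,B')=-2$ for a stable module $B'\not\cong B$ of the same dimension vector, so $B$ is unique. In particular, scaling all arrows by a non-zero constant does not change the isomorphism class of $B$. Hence $0$ lies in the closure of its orbit, and $B$ is nilpotent.
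\end{proof}

\begin{Theorem}\label{wild}
Suppose $Q$ has a full affine subquiver $Q'$ with at least three vertices, and a vertex $\infty$ outside $Q'$ which is joined to some vertex of $Q'$ by exactly one edge. Then the Support Conjecture fails for $Q$. In particular it fails for every wild quiver without loops or multiple edges.
\end{Theorem}

\begin{proof}
By Lemma \ref{obstruction} we may assume that $Q$ consists of $Q'$ and $\infty$. Let $p\in Q'_0$ be joined to $\infty$ by one edge, and let $q\in Q'_0$ be adjacent to $p$. Take $\theta$ and $B$ as in Lemma \ref{brick}, and extend $\theta$ by $\theta(\alpha_\infty)=0$. The modules
\[B_0=B,\qquad B_1=S_p,\qquad B_2=S_q,\qquad B_\infty=S_\infty\]
satisfy the hypotheses of Proposition \ref{transfer}. By Lemma \ref{CB}, the first three form a triangle in the graph $\Gamma$, and $\infty$ is joined to $1$ by exactly one edge. Thus $\Gamma$ is one of the graphs of the previous section. The first claim follows from Theorem \ref{triangle}.

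For the second claim we may assume that $Q$ is connected. If $Q$ has a cycle, a shortest cycle is a full affine subquiver. Otherwise $Q$ is a tree which is not Dynkin, so it contains an affine tree, and this is a full subquiver. In both cases the subquiver has at least three vertices. It is proper because $Q$ is wild, so some further vertex is joined to it.
\end{proof}

\section{Supports and homomorphisms: the Dynkin case}
From now on $Q$ is Dynkin. The character $\varphi_M\in\cM^*$ is evaluation at $M$, and $\rho_Z=\varphi_X$ for $X$ generic in $Z$. Each reduced expression of the longest Weyl group element gives a standard cluster-tilting $\Pi$-module, and all of these are related by mutations \cite{BIRS}. A cluster-tilting module is \textit{reachable} if it lies in this mutation class.

Fix a basic reachable cluster-tilting module $T=T_1\oplus\dots\oplus T_r$, and put
\[\mathbf h(X)=(\hom(T_k,X))_{k}\in\N^r .\]
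The Cartan matrix $(\hom(T_k,T_l))_{k,l}$ is invertible over $\Z$, since $\End(T)$ has finite global dimension \cite{GLS06}. So there are unique Laurent monomials $z_1,\dots,z_r$ in the $\varphi_{T_k}$ such that $\varphi_X=z^{\mathbf h(X)}$ for all $X\in\add T$. They are algebraically independent.

\begin{Theorem}[Theorem 4, \cite{GLS12}]\label{pointed}
For every $\Pi$-module $X$ there are integers $c_\be$, with $c_0=1$, such that
\[\varphi_X=\sum_{\be\in\N^r}c_\be\,z^{\mathbf h(X)-\be}.\]
\end{Theorem}

In \cite{GLS12} the formula is written as $z^{\mathbf h(X)}$ times a polynomial with constant term $1$ in certain variables $\hat\varphi_{T,k}$. Applying it to the mutation of $T_k$, and comparing with the exchange relation, gives $\hat\varphi_{T,k}=z_k^{-1}$.

\begin{Lemma}\label{distinct}
Distinct components of $\Lambda_\bd$ have distinct generic values of $\mathbf h$.
\end{Lemma}

\begin{proof}
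Fix a vector $\mathbf h=(h_k)$, and let $X\in\Lambda_\bd$ have $\mathbf h(X)=\mathbf h$. The evaluation map from $T^0=\bigoplus_kT_k^{h_k}$ to $X$ is surjective. Its kernel $T^1$ lies in $\add T$, because $T$ is cluster-tilting. We have $\mathbf h(T^1)=\mathbf h(T^0)-\mathbf h$, so the isomorphism class of $T^1$ depends only on $\mathbf h$.

Thus every such $X$ is the cokernel of an injective map $T^1\to T^0$. The points of $\Lambda_\bd$ isomorphic to such cokernels form an irreducible set: it is the image of a principal $G_\bd$-bundle over an open subset of $\Hom(T^1,T^0)$. This set cannot contain dense subsets of two different components.
\end{proof}

\begin{Theorem}\label{hom thm}
Suppose $f_Z(M)\neq0$. For every reachable module $R$,
\[\hom(R,Z)\leq\hom(R,M)\quad\text{and}\quad\hom(Z,R)\leq\hom(M,R).\]
\end{Theorem}

\begin{proof}
Choose $T$ with $R\in\add T$. Consider the vectors $\mathbf h(Z')$ for the components with $f_{Z'}(M)\neq0$, ordered componentwise. Choose a maximal one with $\mathbf h(Z')\geq\mathbf h(Z)$. By Theorem \ref{pointed} and Lemma \ref{distinct}, the coefficient of $z^{\mathbf h(Z')}$ in
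\[\varphi_M=\sum_{Z''}f_{Z''}(M)\,\rho_{Z''}\]
is $f_{Z'}(M)\neq0$. Theorem \ref{pointed} for $M$ now gives $\mathbf h(Z)\leq\mathbf h(Z')\leq\mathbf h(M)$. This proves the first inequality.

For the second, take an exact sequence $0\to\Omega R\to P\to R\to0$ with $P$ projective, and hence injective. The syzygy of a standard cluster-tilting module is reachable \cite[Section 1]{GLS12}. Since $\Omega$ is an autoequivalence of the stable category, it commutes with mutation, so $\Omega R$ is reachable. Applying $\Hom(X,-)$ to the sequence and using Lemma \ref{CB} gives
\[\hom(X,R)=\hom(\Omega R,X)+\hom(X,P)-(\underline{\dim}\,X,\underline{\dim}\,\Omega R).\]
The last two terms depend only on $\underline{\dim}\,X$. So the second inequality follows from the first, applied to $\Omega R$.
\end{proof}

\begin{Corollary}
The Support Conjecture holds in types $A_1,\dots,A_4$.
\end{Corollary}

\begin{proof}
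In these types $\Pi$ is representation-finite and every indecomposable module is reachable \cite{GLS05,GLS06}. So $Z$ is the closure of the orbit of some module $X$. If $f_Z(M)\neq0$, then $\hom(R,X)\leq\hom(R,M)$ for all modules $R$. Over a representation-finite algebra this implies that $X$ degenerates to $M$, by a theorem of Zwara \cite{Zwa}. Hence $M\in Z$.
\end{proof}

\section{Dual semicanonical bases: the positroid case}
We recall the setting of \cite{Rio}. Let $\Pi$ be of type $A_{n-1}$ and let $C=C_{k,n}$ be the algebra of \cite{JKS}. It has generators $x,y$, idempotents $e_1,\dots,e_n$, and a central element $t=xy$. The category $\CM(C)$ consists of the finitely generated $C$-modules which are free over $\C[[t]]$.

Let $v$ be a permutation of maximal length in its coset for the $k$-th maximal parabolic subgroup. Let $w\geq v$ and put $I=v^{-1}[k]$. The rank one module $M_I$ is rigid and lies in an exact sequence
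\begin{equation}\label{V sequence}
0\longrightarrow M_I\longrightarrow\tilde P\longrightarrow V\longrightarrow0 .
\end{equation}
Here $\tilde P=\Hom_{\C[[t]]}(e_nC,\C[[t]])$, and $V$ is a quotient of the injective $\Pi$-module $Q_k$, regarded as a $C$-module with $e_nV=0$. Leclerc's category $\cC^v$ equals $\Sub V$ and contains $\cC_{v,w}$.

The category $\mathrm S(I,n)$ consists of the $M\in\CM(C)$ with $\Ext^1_C(M,M_I)=0$ which admit an exact sequence
\[0\longrightarrow M_I^{\rank M}\longrightarrow M\longrightarrow\pi_IM\longrightarrow0\]
with $e_n\pi_IM=0$. We use the following facts from \cite[Sections 3, 9, 10]{Rio}.
\begin{itemize}
\item The functor $\pi_I$ sends $\mathrm S(I,n)$ onto $\cC^v$. Each $U\in\cC^v$ has a lift $\widetilde U$ with no summand $M_I$, and its lifts are the modules $\widetilde U\oplus M_I^d$ for $d\geq0$. We put $\kappa(U)=\rank\widetilde U$.
\item The category $\mathrm R(v,w)$ consists of the $M\in\mathrm S(I,n)$ with $\pi_IM\in\cC_{v,w}$.
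\item The character of $M$ is $\sigma_M=\Delta_I^{\rank M}\varphi_{\pi_IM}$. It is multiplicative on direct sums, and it is homogeneous of degree $\rank M$ when the Pl\"ucker coordinate $\Delta_I$ has degree $1$.
\end{itemize}
The algebra $\cA(v,w)$ is the span of the $\sigma_M$ for $M\in\mathrm R(v,w)$.

\begin{Definition}
Let $V[t]$ be the kernel of $t$ on $V$.
\end{Definition}

\begin{Lemma}\label{rim}
The module $V[t]$ is reachable.
\end{Lemma}

\begin{proof}
We may assume $V\neq0$. The module $Q_k$ is a quotient of $\C[x,y]$ with a basis of monomials forming a rectangle, and each of its vertex spaces is a cyclic $\C[t]$-module. So $V$ has a basis of monomials forming a Young diagram, and $V[t]$ is spanned by the last monomial on each diagonal. The last monomials on adjacent diagonals are joined by exactly one of $x$ and $y$. Hence $V[t]$ is an indecomposable representation of some orientation of the Dynkin diagram.

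For a suitable reduced expression of the longest element, the indecomposable representations of this orientation are the layers of the standard cluster-tilting module \cite{AIRT}. All layers are reachable by \cite[Section 13]{GLS11}.
\end{proof}

\begin{Proposition}\label{kappa}
For $U\in\cC^v$ we have $\kappa(U)=\hom(U,V[t])$.
\end{Proposition}

\begin{proof}
For $M\in\CM(C)$, restriction to vertex $n$ identifies $\Hom_C(M,\tilde P)$ with the $\C[[t]]$-dual of $e_nM$. So it is free of rank $\rank M$. If $M\in\mathrm S(I,n)$ then \eqref{V sequence} gives an exact sequence
\[0\longrightarrow\Hom_C(M,M_I)\longrightarrow\Hom_C(M,\tilde P)\longrightarrow\Hom_C(M,V)\longrightarrow0 .\]
For $M=M_I$ the first map is onto, because $e_nM_I=e_n\tilde P$. Hence $\Hom_C(M_I,V)=0$, and so $\Hom_C(\widetilde U,V)=\Hom_\Pi(U,V)$.

Now take $M=\widetilde U$. We claim that $\Hom_C(M,M_I)$ lies in $t\Hom_C(M,\tilde P)$. Otherwise some map $\phi\colon M\to M_I$ is surjective at vertex $n$. The submodule $M_I^{\rank M}$ agrees with $M$ at vertex $n$, and $\End_C(M_I)=\C[[t]]$. So $\phi$ restricts to an isomorphism on one of these copies of $M_I$. Then $M_I$ is a summand of $\widetilde U$, which is a contradiction.

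By the claim, $\kappa(U)$ is the dimension of the cokernel of $t$ on the finite dimensional space $\Hom_\Pi(U,V)$. This equals the dimension of the kernel, which is $\Hom_\Pi(U,V[t])$.
\end{proof}

Let $\mathrm{Irr}(v,w)$ be the set of components whose generic module lies in $\cC_{v,w}$. By \cite[Proposition 4.2]{Lec}, the $\rho_Z$ with $Z\in\mathrm{Irr}(v,w)$ form a basis of the span of the $\varphi_U$ with $U\in\cC_{v,w}$. For such a component put $\kappa(Z)=\hom(Z,V[t])$.

\begin{Theorem}\label{basis}
The elements
\[\Delta_I^{\,d}\,\rho_Z,\qquad Z\in\mathrm{Irr}(v,w),\quad d\geq\kappa(Z),\]
form a basis of $\cA(v,w)$. They are exactly the characters $\sigma_M$ of the modules $M\in\mathrm R(v,w)$ for which $\pi_IM$ is generic in a component.
\end{Theorem}

\begin{proof}
Let $U$ be generic in $Z\in\mathrm{Irr}(v,w)$. By Proposition \ref{kappa}, the lifts of $U$ have ranks $d\geq\kappa(Z)$, and their characters are the elements $\Delta_I^d\rho_Z$. This gives the second statement and shows that the listed elements lie in $\cA(v,w)$. They are linearly independent because the $\rho_Z$ are.

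Let $M\in\mathrm R(v,w)$ have rank $d$, and put $U=\pi_IM$. Then
\[\sigma_M=\sum_{Z\in\mathrm{Irr}(v,w)}f_Z(U)\,\Delta_I^{\,d}\rho_Z .\]
If $f_Z(U)\neq0$, then Theorem \ref{hom thm}, Lemma \ref{rim} and Proposition \ref{kappa} give
\[\kappa(Z)=\hom(Z,V[t])\leq\hom(U,V[t])=\kappa(U)\leq d .\]
So the listed elements span $\cA(v,w)$.
\end{proof}

In particular the three equivalent conditions considered in \cite[Section 11]{Rio} always hold, and $\cA(v,w)$ is a free $\C[\Delta_I]$-module on the characters of the minimal lifts of generic modules.

\begin{Example}
Take $I=[k]$, so that $V=Q_k$. Then $\Hom_\Pi(U,V)$ is dual to $e_kU$, so $\kappa(U)$ is the dimension of the kernel of $t$ on $e_kU$. For $U\in\Sub Q_k$ this kernel is the socle of $U$. We recover the fact from \cite{JKS} that the rank of a minimal lift is the dimension of the socle. For general $I$, the module $V[t]$ is the rim of the Young diagram of $V$, and homomorphisms to this rim take the place of the socle.
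\end{Example}

\end{document}
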